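# The exact growth of the unconditional constants of finite-dimensional James spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the span of the first $n$ unit vectors of the James space has unconditional basis constant of exact order
$$\sqrt{\frac{\log n\,\log\log n}{\log\log\log n}},$$
and that its local unconditional structure constant has the same order. The previous lower bound, due to Towsner, was of inverse Ackermann type. We also determine the exact order for every James space $J_p$, $1<p<\infty$.

## 1. Introduction

Scalars are real. Let $1<p<\infty$ and $q=p/(p-1)$. The James space $J_p$ consists of the null sequences $x=(x(k))_{k\ge0}$ with
$$\|x\|=\sup_{k_0<\dots<k_r}\Big(\sum_{i=1}^r|x(k_i)-x(k_{i-1})|^p\Big)^{1/p}<\infty .$$
Let $J_p^n$ be the span of the unit vectors $e_0,\dots,e_{n-1}$. The classical James space [8] is $J_2$. The cyclic norm used in [8, 14] lies between $2^{-1/2}\|x\|$ and $\|x\|$, so the choice of norm affects only absolute constants.

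For a finite-dimensional space $X$, let $\operatorname{ub}(X)$ be the infimum of the unconditional constants of its bases. The Gordon–Lewis local unconditional structure constant [7] is
$$\chi(X)=\inf\|U\|\,\|V\|.$$
Here the infimum is over all $U:X\to E$ and $V:E\to X$ with $VU=\mathrm{Id}_X$, where $E$ is a space of any finite dimension with a $1$-unconditional basis. Always $1\le\chi(X)\le \operatorname{ub}(X)$.

The coordinate projection of $J_p$ onto $J_p^n$ has norm one. Hence $\chi(J_p^n)$ is nondecreasing in $n$, and
$$\operatorname{ub}(F)\ge\chi(J_p^n)\qquad\text{whenever } J_p^n\subseteq F\subseteq J_p,\ \dim F<\infty. \tag{1}$$

### Previous results

That the James space fails local unconditional structure follows from work of Figiel, Johnson and Tzafriri [4, 11]. See [1, §3] for general $p$. These arguments give no rate.

Towsner [14] used proof mining to show that $\operatorname{ub}(J_2^n)>B$, in the cyclic norm, once $n>f_\omega(2^{29}B^4+5)$. Here $f_\omega$ grows like the Ackermann function. To my knowledge this is the best previous lower bound.

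The usual method for bounding $\chi$ from below uses the Gordon–Lewis constant. It cannot give an unbounded estimate for $J_2^n$, because Pisier [13] proved that $J_2^*$, and hence $J_2$, has the Gordon–Lewis property. The finite-dimensional Kalton–Peck spaces present the same obstacle. For those spaces Gordon, Junge, Meyer and Reisner [6] found the exact order $\log n$.

### New results

**Theorem 1.** *For $n\ge100$ put*
$$\Phi_p(n)=\begin{cases}(\log n)^{1/p},&1<p<2,\\[1mm] \left(\dfrac{\log n\,\log\log n}{\log\log\log n}\right)^{1/2},&p=2,\\[3mm] \left(\dfrac{\log n}{\log\log n}\right)^{1-1/p},&2<p<\infty.\end{cases}$$
*There are constants $c_p,C_p>0$ such that*
$$c_p\Phi_p(n)\le\chi(J_p^n)\le\operatorname{ub}(J_p^n)\le C_p\Phi_p(n).$$

Inverting $\Phi_2$ and using (1) gives the optimal form of Towsner's theorem.

**Corollary 2.** *There are absolute constants $c,C>0$ such that the following holds for all large $B$.*

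* *If $n\ge\exp\big(CB^2\log\log B/\log B\big)$, then every finite-dimensional $F$ with $J_2^n\subseteq F\subseteq J_2$ has $\operatorname{ub}(F)>B$.*
* *If $n\le\exp\big(cB^2\log\log B/\log B\big)$, then $\operatorname{ub}(J_2^n)\le B$.*

The upper bounds come from explicit bases (§2). The lower bounds start, as in [14], by writing the summing vectors and the coordinate functionals in the coordinates of an unconditional basis. We then test them against random measures of Cantor type and against a stopping-time decomposition.

We borrow several standard devices:

* the Hölder estimate for Faber–Schauder series [2];
* Haar shifts [12] and their domination by sparse forms [10, 3];
* random cascades [9];
* stationary renewal sequences [5].

Everything needed about them is proved below. The proof for $p=2$ does not use §4.

Throughout, implicit constants in $\lesssim$ and $\asymp$ depend only on $p$. It suffices to prove Theorem 1 for large $n$.

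## 2. The upper bounds

**Proposition 3.** *Let $m\ge2$ and $D\ge1$ be integers with $n\le m^D$. Then*
$$\operatorname{ub}(J_p^n)^p\lesssim mD+HD,\qquad\text{where } H=\Big(\sum_{j=1}^Dj^{-1/(p-1)}\Big)^{p-1}.$$

*Proof.* For $0\le\ell\le D$, the *nodes* of level $\ell$ are the nonempty sets
$$[am^{D-\ell},(a+1)m^{D-\ell})\cap\{0,\dots,n-1\},\qquad a=0,1,\dots$$
Nodes of different levels are regarded as different. They form a tree with root $O=\{0,\dots,n-1\}$. Below, $Q$ denotes a node other than the root. If $Q'$ is its parent, put
$$Q^-=\{k:\min Q'\le k<\min Q\},\qquad c_Q(x)=x(\min Q)-x(\min Q').$$
Telescoping gives
$$x=x(0)\mathbf 1_O+\sum_Qc_Q(x)\mathbf 1_Q\qquad(x\in J_p^n).$$
The terms with $Q^-=\emptyset$ vanish, and $Q\mapsto\min Q$ maps the remaining nodes bijectively onto $\{1,\dots,n-1\}$. So $\mathbf 1_O$ and the vectors $\mathbf 1_Q$ with $Q^-\ne\emptyset$ form a basis.

Let $\|x\|\le1$. Since $\|x(0)\mathbf 1_O\|\le 1$, it suffices to estimate $z=\sum_Q\pm c_Q(x)\mathbf 1_Q$ for arbitrary signs.

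Let $W(k)$ be the $p$-th power of the $p$-variation of $x$ on $\{0,\dots,k\}$. Define a measure $w$ of mass at most $1$ by $w(\{k\})=W(k+1)-W(k)$. For $k<k'$ we have $|x(k')-x(k)|^p\le W(k')-W(k)$. Therefore
$$|c_Q(x)|^p\le w(Q^-),\qquad \sum_Qw(Q^-)\le mD,\qquad\sum_Qw(Q)\le D. \tag{2}$$

A *path* is a sequence $Q_0,\dots,Q_r$ of non-root nodes, each a child of the preceding one. For a path, $Q_j^-\subseteq Q_{j-1}\setminus Q_j$ when $j\ge1$. Hence $\sum_{j\ge1}jw(Q_j^-)\le\sum_{j\ge0}w(Q_j)$. By Hölder's inequality,
$$\Big(\sum_{j=0}^r|c_{Q_j}(x)|\Big)^p\lesssim w(Q_0^-)+H\sum_{j=1}^rjw(Q_j^-)\le\sum_{j=0}^r\big(w(Q_j^-)+Hw(Q_j)\big). \tag{3}$$

Now fix a finite sequence $k_0<k_1<\cdots$. The nodes $Q$ containing $k_{i-1}$ but not $k_i$ form a path, possibly empty. Since nodes are intervals, these paths have no common nodes for different $i$. The same holds for the nodes containing $k_i$ but not $k_{i-1}$. Only these two paths contribute to $z(k_i)-z(k_{i-1})$. Thus (2) and (3) give
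$$\sum_i|z(k_i)-z(k_{i-1})|^p\lesssim mD+HD.\qquad\square$$

To obtain the upper bounds in Theorem 1, take $D=\lceil\log n/\log m\rceil$ and choose $m$ as follows.

* If $p<2$, then $H\lesssim1$. Take $m=2$.
* If $p=2$, then $H\le1+\log D$. Take $m=\lceil\log\log n\rceil$.
* If $p>2$, then $H\lesssim D^{p-2}$. Take $m=\lceil(\log n)^{(p-2)/2}\rceil$, so that $D\asymp\log n/\log\log n$ and $m\lesssim D^{p-2}$.

In each case $mD+HD\lesssim\Phi_p(n)^p$.

## 3. Consequences of a factorization

By monotonicity of $\chi(J_p^n)$, we may assume for the lower bounds that $n=2^L$ with $L$ large. Fix a factorization $VU=\mathrm{Id}$ through $E$, normalized so that $\|U\|=1$, and put $B=\|V\|$. We must prove $B\gtrsim\Phi_p(n)$.

Using the unconditional basis and its dual, identify $E$ and $E^*$ with $\mathbb R^\Omega$, where $\Omega$ is finite and $\langle y,z\rangle=\sum_\omega y_\omega z_\omega$. Absolute values, powers, products, maxima and inequalities of vectors are coordinatewise. In both spaces, $|y|\le|z|$ implies $\|y\|\le\|z\|$. Khintchine's inequality, applied in each coordinate, therefore gives
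$$\Big\|\Big(\sum_ky_k^2\Big)^{1/2}\Big\|\lesssim\max_{\varepsilon_k=\pm1}\Big\|\sum_k\varepsilon_ky_k\Big\|. \tag{4}$$

Put $d_k=e_0+\dots+e_k$, and let $e_k^*$ be the coordinate functionals on $J_p^n$, with $e_n^*=0$. Define
$$f(s)=Ud_{\lfloor ns\rfloor}\in E\quad(0\le s<1),\qquad g(t)=V^*e^*_{\lfloor nt\rfloor}\in E^*\quad(0\le t\le1).$$
Then $\|f(s)\|\le1$, $\|g(t)\|\le B$, and
$$\langle f(s),g(t)\rangle=\mathbf 1\{\lfloor nt\rfloor\le\lfloor ns\rfloor\}. \tag{5}$$

Dyadic intervals are half-open subintervals of $[0,1)$. For such an interval $I$ we use the following notation.

* Its level $\ell(I)$ is given by $|I|=2^{-\ell(I)}$.
* Its left and right halves are $I_-$ and $I_+$, its sibling is $\widehat I$, and its $k$-th ancestor is $\pi^kI$.
* $\mathcal D_k(I)$ is the set of its dyadic subintervals of length $2^{-k}|I|$, and $\mathcal D_k=\mathcal D_k([0,1))$.
* $h_I=\mathbf 1_{I_+}-\mathbf 1_{I_-}$, $\ [\phi]_I=|I|^{-1}\int_I\phi$, and $\Delta_I\phi=|I|^{-1}\int\phi h_I$.

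**Lemma 4.**

**(a)** *Let finitely many pairwise disjoint open intervals have endpoints $t_k,t_k'\in[0,1]$, and let $v_k\ge0$. Then*
$$\Big\|\Big(\sum_kv_k^{2/q}\,|g(t_k)-g(t_k')|^2\Big)^{1/2}\Big\|\lesssim B\Big(\sum_kv_k\Big)^{1/q}.$$

**(b)** *For any $N$ points $s_a\in[0,1)$ and any $N$ points $t_a\in[0,1]$,*
$$\big\|\max_a|f(s_a)|\big\|\lesssim N^{1/p},\qquad\big\|\max_a|g(t_a)|\big\|\lesssim BN^{1/q}.$$

**(c)** *If $\sigma:(0,1)\to[0,1)$ is nondecreasing and $F=f\circ\sigma$, then*
$$\Big\|\Big([F]_{[0,1)}^2+\sum_{I}|I|^{2/p}(\Delta_IF)^2\Big)^{1/2}\Big\|\lesssim1,$$
*where the sum is over all dyadic intervals.*

*Proof.* (a) By Hölder's inequality and the definition of the James norm, every functional $\sum_k\pm v_k^{1/q}(e^*_{\lfloor nt_k\rfloor}-e^*_{\lfloor nt_k'\rfloor})$ has norm at most $(\sum v_k)^{1/q}$. Apply $V^*$ and (4).

(b) Repeating points, we may assume that $N=2^r$ and $s_0\le\dots\le s_{N-1}$. Binary expansion of the index gives
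$$\max_a|f(s_a)|\le|f(s_0)|+\sum_{j=0}^{r-1}\Big(\sum_{0<b<2^{r-j}}|f(s_{b2^j})-f(s_{(b-1)2^j})|^2\Big)^{1/2}.$$
If $k_0\le\dots\le k_h$, the vector $\sum_{b=1}^h\pm(d_{k_b}-d_{k_{b-1}})$ takes values in $\{0,\pm1\}$ and changes value at most $h+1$ times. Its norm is therefore at most $2(h+1)^{1/p}$. By (4), the $j$-th summand above has norm $\lesssim2^{(r-j)/p}$. Summing over $j$ proves the bound for $f$. The proof for $g$ is the same, using (a) with $v_k=1$.

(c) The first term has norm at most $1$. By (4) and monotone convergence, it suffices to bound the norm of every finite sum
$$x=\sum_I\varepsilon_I|I|^{1/p-1}\int_0^1h_I(u)\,d_{\lfloor n\sigma(u)\rfloor}\,du,\qquad\varepsilon_I=\pm1 .$$
We have $x(k)=\Psi(u_k)$, where $u_k=|\{u:\lfloor n\sigma(u)\rfloor<k\}|$ is nondecreasing in $k$ and
$$\Psi(u)=\sum_I\varepsilon_I|I|^{1/p-1}\int_u^1h_I.$$
The intervals of level $\ell$ contribute to $\Psi$ a function bounded by $\frac12 2^{-\ell/p}$, with Lipschitz constant at most $2^{\ell/q}$. Hence
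$$|\Psi(u)-\Psi(u')|\le\sum_{\ell\ge0}\min\{2^{-\ell/p},2^{\ell/q}|u-u'|\}\lesssim|u-u'|^{1/p}.$$
It follows that $\|x\|\lesssim1$. $\square$

We record two consequences of (c). For $p=2$, take $\sigma$ to be the quantile function of a probability measure and use Parseval's identity. By scaling, every finite positive measure $w$ on $[0,1)$ satisfies
$$\Big\|\Big(\int f^2\,dw\Big)^{1/2}\Big\|\lesssim w([0,1))^{1/2}\qquad(p=2). \tag{6}$$
For $p<2$, multiply the identity
$$\sum_{I\in\mathcal D_k}|I|\,[F]_I^2=[F]_{[0,1)}^2+\sum_{\ell(I)<k}|I|(\Delta_IF)^2$$
by $2^{-k(2/p-1)}$ and sum over $k\ge0$. For $F$ as in (c), this gives
$$\Big\|\Big(\sum_I|I|^{2/p}[F]_I^2\Big)^{1/2}\Big\|\lesssim1\qquad(p<2). \tag{7}$$

## 4. The lower bound for $1<p<2$

For a dyadic interval $I=[a,b)$ and $k\ge1$, put
$$\nu(I)=g(a)-g(b),\qquad m_k(I)=\max_{P\in\mathcal D_k(I)}\Big|\int_Pf\Big|.$$

**Lemma 5.** *If $p<2$ and $k\ge1$, then*
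$$\sum_{1\le\ell(R)\le L}\big\langle m_k(\widehat R),|\nu(R)|\big\rangle\lesssim k2^{-k/q}BL^{1/q}.$$

*Proof.* Fix $\rho\in\{0,\dots,k\}$. For each dyadic $I$, independently choose one of its two halves $R_I$ uniformly at random. Set
$$\mathcal A_0=\mathcal D_\rho,\qquad\mathcal A_{r+1}=\bigcup_{I\in\mathcal A_r}\mathcal D_k(\widehat{R_I}),\qquad\mu_r=2^{-\rho-kr}.$$
The family $\mathcal A_r$ consists of $1/\mu_r$ intervals of level $\rho+(k+1)r$. Each interval $I$ of that level belongs to $\mathcal A_r$ with probability $2^{-r}=|I|/\mu_r$.

Let $w$ be normalized Lebesgue measure on $\bigcup\mathcal A_L$, and let $\sigma$ be its quantile function. For $r\le L$ and $P\in\mathcal A_r$ we have $w(P)=\mu_r$. Put $y_P=\mu_r^{-1}\int_Pf\,dw$. For fixed $r$, these vectors are exactly the averages of $f\circ\sigma$ over the dyadic intervals of length $\mu_r$. Define
$$X=\Big(\sum_{r\le L}\sum_{P\in\mathcal A_r}\mu_r^{2/p}y_P^2\Big)^{1/2},\qquad Y=\Big(\sum_{r<L}\sum_{I\in\mathcal A_r}\mu_r^{2/q}\nu(R_I)^2\Big)^{1/2}.$$
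The lengths $\mu_r$ are distinct, so $\|X\|\lesssim1$ by (7). The intervals $R_I$ occurring in $Y$ are disjoint, so $\|Y\|\lesssim BL^{1/q}$ by Lemma 4(a). The Cauchy–Schwarz inequality in each coordinate gives
$$XY\ge2^{-k/p}\sum_{r<L}\sum_{I\in\mathcal A_r}\mu_r\,|\nu(R_I)|\max_{P\in\mathcal D_k(\widehat{R_I})}|y_P|.$$

Condition on $\mathcal A_0,\dots,\mathcal A_{r+1}$. This determines $R_I$ for $I\in\mathcal A_r$, and for $P\in\mathcal A_{r+1}$ the conditional mean of $y_P$ is $[f]_P$. By Jensen's inequality, the conditional mean of the maximum above is at least $2^{k+1}m_k(\widehat{R_I})/|I|$.

For a fixed half $R$ of $I$, we have $\mathbb P(I\in\mathcal A_r,\ R_I=R)=|I|/(2\mu_r)$. Therefore
$$BL^{1/q}\gtrsim\mathbb E\langle X,Y\rangle\ge2^{k/q}\sum_{r<L}\ \sum_{\ell(R)=\rho+1+(k+1)r}\big\langle m_k(\widehat R),|\nu(R)|\big\rangle.$$
Now sum over $\rho$. $\square$

Put $\eta=1/(2q)$ and $m(I)=\sum_{k\ge1}2^{\eta k}m_k(I)$. The series converges because $f$ is bounded. We have
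$$\Big|\int_If\Big|\le2m(I),\qquad m(I_\pm)\le2^{-\eta}m(I).$$
Moreover,
$$m_k([0,1))\le2^{-k}\int_0^1\max_{0\le a<2^k}|f(2^{-k}(a+u))|\,du.$$
By Lemma 4(b) this has norm $\lesssim2^{-k/q}$, so $\|m([0,1))\|\lesssim1$. Set
$$S=\sum_{\ell(I)\le L}\langle m(I),|\nu(I)|\rangle,\qquad T=\sum_{1\le\ell(R)\le L}\langle m(\widehat R),|\nu(R)|\rangle.$$
By (5), $\langle\int_If,\nu(I)\rangle=|I|$ whenever $\ell(I)\le L$. Thus $S\ge L/2$. By Lemma 5, $T\lesssim BL^{1/q}$.

It remains to compare $S$ with $T$. Fix a coordinate $\omega$, and label the halves $I',I''$ of $I$ so that $m(I')_\omega\ge m(I'')_\omega$. Since $\nu(I')=\nu(I)-\nu(I'')$, in this coordinate we have
$$m(I')|\nu(I')|+m(I'')|\nu(I'')|\le2^{-\eta}m(I)|\nu(I)|+2m(I')|\nu(I'')|.$$
Summing over $\omega$ and over $\ell(I)<L$ gives
$$S\le\big\langle m([0,1)),|\nu([0,1))|\big\rangle+2^{-\eta}S+2T.$$
Hence $L\lesssim S\lesssim B+BL^{1/q}$, and so $B\gtrsim L^{1/p}$. This proves Theorem 1 for $p<2$.

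## 5. A sparse decomposition, and the lower bound for $p>2$

From now on $p\ge2$ and $M=\lfloor L/2\rfloor$.

Let $I=[a,b)$ have level at most $L-2$. For $t\in I_+$, (5) gives $\langle\Delta_If,g(t)\rangle=(b-\lfloor nt\rfloor/n)/|I|$. Shifting $t$ by $|I|/4$ decreases this expression by $1/4$. Thus $\langle\Delta_If,\Delta_{I_+}g\rangle=-1/8$, and consequently
$$L\lesssim\sum_\omega\sum_{\ell(I)\ge M}|I|\,|\Delta_If_\omega|\,|\Delta_{I_+}g_\omega|. \tag{8}$$

### 5.1. Stopping intervals

Fix $\omega$ and write $\phi=f_\omega$, $\psi=g_\omega$. The *stopping children* of a dyadic interval $Q$ are the maximal dyadic $Q'\subsetneq Q$ such that
$$[|\phi|]_{Q'}>8[|\phi|]_Q\quad\text{or}\quad[|\psi|]_{Q'}>8[|\psi|]_Q.$$
Their total length is at most $|Q|/4$.

Generation $0$ is $\mathcal D_M$, and generation $k+1$ consists of the stopping children of the intervals of generation $k$. Let $\mathcal S_\omega$ be the union of all generations. Since $\phi$ and $\psi$ are constant on intervals of level $L$, all members of $\mathcal S_\omega$ have level in $[M,L]$. We claim that
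$$\sum_{\ell(I)\ge M}|I|\,|\Delta_I\phi|\,|\Delta_{I_+}\psi|\lesssim\sum_{Q\in\mathcal S_\omega}|Q|\,[|\phi|]_Q\,[|\psi|]_Q. \tag{9}$$

For $Q\in\mathcal S_\omega$, let $\mathcal T(Q)$ consist of the dyadic $I\subseteq Q$ that are contained in no stopping child of $Q$. These families partition the intervals of level at least $M$.

Replace $\phi$ on each stopping child of $Q$ by its average there. This does not change $\Delta_I\phi$ for $I\in\mathcal T(Q)$. By maximality of the stopping children, the new function is bounded on $Q$ by $16[|\phi|]_Q$. Bessel's inequality gives
$$\sum_{I\in\mathcal T(Q)}|I|\,|\Delta_I\phi|^2\le256\,|Q|\,[|\phi|]_Q^2,$$
and likewise for $\psi$. By Cauchy–Schwarz, the terms of (9) with $I,I_+\in\mathcal T(Q)$ contribute $\lesssim|Q|[|\phi|]_Q[|\psi|]_Q$.

For any other $I\in\mathcal T(Q)$, the interval $I_+$ is a stopping child of $Q$. The corresponding term is at most $16[|\phi|]_Q\int_{I_+}|\psi|$. The stopping children are disjoint, so these terms satisfy the same bound. This proves (9).

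If $Q\in\mathcal S_\omega$ has generation $k$ and $i\ge0$, define the *layer* $Q_\omega^i$ as the set of $s\in Q$ for which the last generation covering $s$ is $k+i$. The layers have three properties:

* for fixed $Q$, the sets $Q_\omega^i$ $(i\ge0)$ partition $Q$;
* $|Q_\omega^i|\le4^{-i}|Q|$;
* for fixed $i$ and $\omega$, the sets $Q^i_\omega$ $(Q\in\mathcal S_\omega)$ are pairwise disjoint.

By (8) and (9),
$$L\lesssim\sum_{i,j\ge0}\Sigma_{ij},\qquad\text{where }\ \Sigma_{ij}=\sum_\omega\sum_{Q\in\mathcal S_\omega}\frac1{|Q|}\int_{Q_\omega^i}|f_\omega|\int_{Q_\omega^j}|g_\omega|. \tag{10}$$

### 5.2. Estimates for the layers

**Lemma 6.** *Divide an interval $Q$ into $N$ equal subintervals, and choose independent uniform points $s_1,\dots,s_N$, one in each. Let $A\subseteq Q$ be measurable with $|A|\le\delta|Q|$, let $\phi\ge0$ be bounded and measurable, and put $y_a=(\phi\mathbf 1_A)(s_a)$. Then*
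$$\frac1{|Q|}\int_A\phi\le\Big(\delta+\frac1N\Big)\mathbb E\max_ay_a,\qquad\frac1{|Q|}\int_A\phi\le\Big(\delta+\frac1N\Big)^{1/2}\,\mathbb E\Big(\frac1N\sum_ay_a^2\Big)^{1/2}.$$

*Proof.* Let $Z_a=1+\#\{b\ne a:s_b\in A\}$. It is independent of $y_a$, and $\mathbb EZ_a\le1+N\delta$. Whenever $y_a\neq0$, it equals the number of sample points in $A$. Hence
$$\max_ay_a\ge\sum_ay_aZ_a^{-1},\qquad\Big(\sum_ay_a^2\Big)^{1/2}\ge\sum_ay_aZ_a^{-1/2}.$$
Take expectations, and use Jensen's inequality together with $\sum_a\mathbb Ey_a=N|Q|^{-1}\int_A\phi$. $\square$

**Lemma 7.** *For all integers $i,j\ge0$ and $K\ge1$,*
$$\sum_{j'=j}^{j+K-1}\Sigma_{ij'}\lesssim B\,4^{-i/q}K^{1/q}L^{1/p},\qquad\Sigma_{ij}\lesssim B\,4^{-j/p}L^{1/q}.$$

*Proof.* Put $N=4^i$. In each dyadic $Q$ of level in $[M,L]$, sample $N$ points $s_{Q,a}$ as in Lemma 6, and set $z_Q=\max_a|f(s_{Q,a})|\in E$. For $Q\in\mathcal S_\omega$, Lemma 6 gives
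$$\frac1{|Q|}\int_{Q^i_\omega}|f_\omega|\le\frac2N\,\mathbb E(z_Q)_\omega.$$

Independently, form a random set $\Lambda$ by keeping each level in $[M,L]$ independently with probability $1/K$. Put
$$G(t)=\mathbb E\max\{z_Q:\ t\in Q,\ \ell(Q)\in\Lambda\},$$
where the maximum of the empty set is $0$. By Lemma 4(b),
$$\|G(t)\|\lesssim\mathbb E(N\,\#\Lambda)^{1/p}\le(NL/K)^{1/p}.$$

Fix $\omega$ and $t$. At most $K$ intervals $Q\in\mathcal S_\omega$ satisfy $t\in\bigcup_{j\le j'<j+K}Q_\omega^{j'}$, and they have distinct levels. Each of them is the only one whose level is kept with probability at least $K^{-1}(1-1/K)^{K-1}\ge1/(eK)$. So the sum of $\mathbb E(z_Q)_\omega$ over these intervals is at most $eKG(t)_\omega$. It follows that
$$\sum_{j'=j}^{j+K-1}\Sigma_{ij'}\le\frac{2eK}N\int_0^1\langle G(t),|g(t)|\rangle\,dt\lesssim BN^{-1/q}K^{1/q}L^{1/p}.$$
For the second estimate, take $K=1$ and interchange the roles of $f$ and $g$. $\square$

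Since $p\ge2$, Lemma 7 gives $\Sigma_{ij}\lesssim B4^{-\max(i,j)/p}L^{1/q}$. Hence for every $K\geq1$,
$$\sum_{\max(i,j)\ge K}\Sigma_{ij}\lesssim BK4^{-K/p}L^{1/q}. \tag{11}$$

Take $K=\lceil p\log_2L\rceil$. Then the right side of (11) is $\lesssim B$, while Lemma 7 gives $\sum_{i,j<K}\Sigma_{ij}\lesssim BK^{1/q}L^{1/p}$. By (10),
$$B\gtrsim(L/\log L)^{1/q}.$$
This proves Theorem 1 for $p>2$.

## 6. The lower bound for $p=2$

For $p=2$ we need a better estimate for the first few layers.

**Proposition 8.** *Let $p=2$, let $r,K\ge1$ be integers, and let $\delta>0$. Let $\mathcal R$ be the set of dyadic intervals with level in $[M+r,L+r]$. Suppose that for each $\omega\in\Omega$ and $R\in\mathcal R$ we are given Borel sets $A_{R,\omega}\subseteq\widehat R$ and $C_{R,\omega}\subseteq R$ such that*
$$|A_{R,\omega}|\le\delta|R|,\qquad\sum_R\mathbf 1_{A_{R,\omega}}\le1,\qquad\sum_R\mathbf 1_{C_{R,\omega}}\le K.$$
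*Then, with an absolute implicit constant,*
$$\Theta:=\sum_\omega\sum_{R\in\mathcal R}\frac1{|R|}\int_{A_{R,\omega}}|f_\omega|\int_{C_{R,\omega}}|g_\omega|\ \lesssim\ B\sqrt{\Big(\delta+\frac1L\Big)\frac{KL}{\log L}}+\frac{B\sqrt L}{\log L}.$$

*Proof.* We construct a random probability measure and a family of disjoint gaps. We then apply (6) to the measure and Lemma 4(a) to the gaps. The weights $k^{-2}$ below are chosen because they are extremal for the use of Hölder's inequality in (3).

Put $L'=L+r$, $\kappa=\lceil\log_2L\rceil$ and $N=2^\kappa\ge L$.

**Step 1. One step of the construction.** Independently for each dyadic $I$ of level at most $L'$, make two choices.

First choose a uniform point $t_I\in I$. For $1\le k\le M$, let $I_k$ be the member of $\mathcal D_k(I)$ containing $t_I$. Then let $\tau_I$ be the left or right endpoint of $I_1$, according to a fair coin. The *gap* of $I$ is the open interval between $t_I$ and $\tau_I$.

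The siblings $\widehat{I_1},\dots,\widehat{I_M}$ are disjoint and do not contain $t_I$. For $k\ge2$, call $\widehat{I_k}$ *free* in either of two cases:

* it is to the left of $I_k$, and $\tau_I$ is the right endpoint of $I_1$;
* it is to the right of $I_k$, and $\tau_I$ is the left endpoint of $I_1$.

Put
$$\theta_k(I)=k^{-2}\,\mathbf 1\{\widehat{I_k}\text{ is free}\}\quad(2\le k\le M),\qquad\theta_1(I)=1-\sum_{k=2}^M\theta_k(I)>0.$$
For each $k$ with $\theta_k(I)>0$, the $N$ intervals of $\mathcal D_\kappa(\widehat{I_k})$ are called *successors* of $I$, each with *weight* $\theta_k(I)/N$. The successors of $I$ are disjoint, they avoid both $t_I$ and the gap of $I$, and their weights sum to $1$.

Let $b_k=1/(2k^2)$ for $2\le k\le M$, and let $b_1=1-\sum_{k=2}^Mb_k$. Then $\mathbb E(\theta_k(I)\mid t_I)=b_k$. So for every fixed $P\in\mathcal D_k(I)$,
$$\mathbb E\big(\theta_k(I)\,\mathbf 1\{\widehat{I_k}=P\}\big)=2^{-k}b_k. \tag{12}$$

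Define random probability measures $w_I$ on $I$ by backward induction on the level. If $\ell(I)>L'$, let $w_I$ be uniform. Otherwise set
$$w_I=\sum_{k=1}^M\frac{\theta_k(I)}N\sum_{P\in\mathcal D_\kappa(\widehat{I_k})}w_P.$$
The measure $w_I$ depends only on the choices made at $I$ and at its subintervals. By (12) and induction, $\mathbb Ew_I$ is the uniform probability measure on $I$.

**Step 2. A stationary start.** Let $\xi$ be a random variable with $\mathbb P(\xi=k+\kappa)=b_k$ for $1\le k\le M$. Then
$$\lambda:=\mathbb E\xi=\kappa+b_1+\frac12\sum_{k=2}^M\frac1k\asymp\log L.$$
Independently of Step 1, choose a starting level $a_0\ge0$ with $\mathbb P(a_0=a)=\mathbb P(\xi>a)/\lambda$.

Declare every $I\in\mathcal D_{a_0}$ *active*, with mass $\mu_I=|I|$. If $I$ is active and $\ell(I)\le L'$, declare each successor $P$ of $I$ active, with mass $\mu_P$ equal to $\mu_I$ times its weight. Put $\mu_I=0$ for all other intervals.

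The probability measure $w=\sum_{I\in\mathcal D_{a_0}}|I|w_I$ satisfies $w|_I=\mu_Iw_I$ for every active $I$. Because the starting intervals are disjoint, and so are the successors of each interval, we have:

$(*)$ *If $I'\subsetneq I$ are both active, then $I'$ lies in a successor of $I$.*

In particular, the gaps of the active intervals are pairwise disjoint.

The mass $\mu_I$ depends only on $a_0$ and on the choices made at strict ancestors of $I$. We claim that
$$\mathbb E\mu_I=|I|/\lambda\qquad(\ell(I)\le L'). \tag{13}$$
An active interval $I$ of level $a$ is either a starting interval or a successor of exactly one ancestor $\pi^{k+\kappa}I$. By (12) and induction on $a$,
$$\mathbb E\mu_I=|I|\,\mathbb P(a_0=a)+\sum_{\substack{1\le k\le M\\k+\kappa\le a}}\frac{2^{k+\kappa}|I|}\lambda\cdot\frac{2^{-k}b_k}N=\frac{|I|}\lambda\big(\mathbb P(\xi>a)+\mathbb P(\xi\le a)\big).$$
This is (13).

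Now put
$$X=\Big(\int f^2\,dw\Big)^{1/2},\qquad Y=\Big(\sum_{r\le\ell(I)\le L'}\mu_I\,|g(t_I)-g(\tau_I)|^2\Big)^{1/2}.$$
The sum defining $Y$ runs over $L+1$ levels. By (6), Lemma 4(a) and (13),
$$\mathbb E\langle X,Y\rangle\lesssim B\,\mathbb E\Big(\sum_{r\le\ell(I)\le L'}\mu_I\Big)^{1/2}\lesssim B\sqrt{L/\lambda}. \tag{14}$$

**Step 3. A lower bound in each coordinate.** Fix $\omega$, and abbreviate $A_R=A_{R,\omega}$ and $C_R=C_{R,\omega}$.

For $R\in\mathcal R$ and $2\le k\le M$, write $I=\pi^kR$. Its level lies in $[r,L']$. Let $\tau(R,k)$ be the right endpoint of $\pi^{k-1}R$ if $R$ is a right half, and the left endpoint of $\pi^{k-1}R$ otherwise. Call the pair $(R,k)$ *selected* if
$$I\text{ is active},\qquad t_I\in R,\qquad\tau_I=\tau(R,k).$$
In that case $\widehat R=\widehat{I_k}$ is free, and so
$$\int_{A_R}f_\omega^2\,dw=\frac{\mu_I}{k^2}Z_R^2,\qquad\text{where }\ Z_R=\Big(\frac1N\sum_{P\in\mathcal D_\kappa(\widehat R)}\int_{A_R}f_\omega^2\,dw_P\Big)^{1/2}.$$

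For each $R$, at most one pair $(R,k)$ is selected. Otherwise there would be active intervals $R\subseteq I'\subsetneq I$ with $t_I\in R$. This contradicts $(*)$, because the successors of $I$ avoid $t_I$.

The overlap assumptions on the sets $A_R$ and $C_R$ therefore give
$$X_\omega^2\ge\sum_{(R,k)\text{ selected}}\frac{\mu_I}{k^2}Z_R^2,\qquad KY_\omega^2\ge\sum_{(R,k)\text{ selected}}\mu_I\,\mathbf 1_{C_R}(t_I)\,|g_\omega(t_I)-g_\omega(\tau_I)|^2.$$
By Cauchy–Schwarz,
$$\sqrt K\,X_\omega Y_\omega\ge\sum_{R\in\mathcal R}\sum_{k=2}^M\frac1k\cdot\mu_I\cdot Z_R\cdot\Big(\mathbf 1\{t_I\in C_R,\ \tau_I=\tau(R,k)\}\,|g_\omega(t_I)-g_\omega(\tau_I)|\Big). \tag{15}$$

In each term, the three random factors are independent. The first depends on $a_0$ and the choices strictly above $I$, the second on the choices inside $\widehat R$, and the third on the choice at $I$. The first has mean $|I|/\lambda$. The third has mean
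$$\frac1{2|I|}\int_{C_R}|g_\omega(t)-g_\omega(\tau(R,k))|\,dt.$$

To estimate $\mathbb EZ_R$, choose points $s_P$ with laws $w_P$, for $P\in\mathcal D_\kappa(\widehat R)$, independently given these measures. The measures $w_P$ are independent and have uniform means. So, unconditionally, the points $s_P$ are independent and uniform in their intervals. Concavity of the square root and Lemma 6 give
$$\mathbb EZ_R\ge\mathbb E\Big(\frac1N\sum_P(f_\omega^2\mathbf 1_{A_R})(s_P)\Big)^{1/2}\ge\Big(\delta+\frac1L\Big)^{-1/2}\frac1{|R|}\int_{A_R}|f_\omega|.$$

Take expectations in (15), sum over $\omega$, and use (14). We obtain
$$\sum_{\omega}\sum_{R\in\mathcal R}\sum_{k=2}^M\frac1{k|R|}\int_{A_{R,\omega}}|f_\omega|\int_{C_{R,\omega}}|g_\omega-g_\omega(\tau(R,k))|\ \lesssim\ B\sqrt{\Big(\delta+\frac1L\Big)KL\lambda}. \tag{16}$$

**Step 4. Removing the endpoint values.** We have $|g|\le|g-g(\tau(R,k))|+|g(\tau(R,k))|$, $\ |C_{R,\omega}|\le|R|$, and $\sum_{k=2}^M1/k\asymp\log L$. Thus (16) implies
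$$\Theta\log L\lesssim B\sqrt{\Big(\delta+\frac1L\Big)KL\log L}+\mathcal E, \tag{17}$$
where
$$\mathcal E=\sum_\omega\sum_{R\in\mathcal R}\Big(\int_{A_{R,\omega}}|f_\omega|\Big)\sum_{k=2}^M\frac{|g_\omega(\tau(R,k))|}k.$$
It remains to show that $\mathcal E\lesssim B\sqrt L$.

For $s\in[0,1)$ and $r\le a\le L'$, let $\gamma_a(s)\in E^*$ be the maximum of $|g|$ at the two endpoints of the level-$a$ interval containing $s$. Put
$$\Gamma(s)=\max_{M+r\le\ell\le L'}\ \sum_{k=2}^M\frac{\gamma_{\ell-k+1}(s)}k.$$
If $s\in\widehat R$ and $k\ge2$, then $s\in\pi^{k-1}R$. Hence $|g(\tau(R,k))|\le\gamma_{\ell(R)-k+1}(s)$. For each $\omega$ the sets $A_{R,\omega}$ are disjoint, so
$$\mathcal E\le\int_0^1\langle|f(s)|,\Gamma(s)\rangle\,ds\le\sup_s\|\Gamma(s)\|.$$

Split the sum defining $\Gamma$ into blocks $h\le k<2h$, where $h=2,4,8,\ldots$ and $h\le M$. Within a block, the indices $\ell-k+1$ are distinct modulo $h$. Therefore
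$$\Gamma(s)\le\sum_h\frac1h\sum_{\rho=0}^{h-1}\ \max_{\substack{r\le a\le L'\\a\equiv\rho\ (\mathrm{mod}\ h)}}\gamma_a(s).$$
Each maximum involves $O(L/h)$ values of $g$. By Lemma 4(b),
$$\|\Gamma(s)\|\lesssim B\sum_h\sqrt{L/h}\lesssim B\sqrt L.$$
Together with (17), this proves the proposition. $\square$

### Completion of the proof of Theorem 1

Let $p=2$ and $K=\lceil\log_2\log L\rceil$.

Fix $i\ge0$ and $r\ge1$. For $R\in\mathcal R$ with $Q=\pi^rR\in\mathcal S_\omega$, put
$$A_{R,\omega}=\widehat R\cap Q_\omega^i,\qquad C_{R,\omega}=R\cap\bigcup_{j<K}Q_\omega^j.$$
For all other $R$, let both sets be empty. By the properties of the layers, the hypotheses of Proposition 8 hold with $\delta=2^r4^{-i}$. Denote the corresponding sum by $\Theta_{i,r}$.

Apart from its diagonal, $Q\times Q$ is the disjoint union of the rectangles $\widehat R\times R$, where $r\ge1$ and $R\in\mathcal D_r(Q)$. For these, $1/|Q|=2^{-r}/|R|$. Consequently
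$$\sum_{j<K}\Sigma_{ij}=\sum_{r\ge1}2^{-r}\Theta_{i,r}\lesssim B\big(2^{-i}+L^{-1/2}\big)\sqrt{\frac{KL}{\log L}}+\frac{B\sqrt L}{\log L}.$$
Sum over $i<K$, and use (10) and (11):
$$L\lesssim B\Big(1+\frac K{\sqrt L}\Big)\sqrt{\frac{KL}{\log L}}+\frac{BK\sqrt L}{\log L}+BK2^{-K}\sqrt L.$$
Since $2^{-K}\le1/\log L$ and $K\lesssim\log L$, the right side is $\lesssim B\sqrt{KL/\log L}$. Therefore
$$B\gtrsim\sqrt{\frac{L\log L}{\log\log L}}\asymp\Phi_2(n).$$
This completes the proof of Theorem 1. $\square$
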